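\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Pf}{Pf}
\begin{document}

\title{Naji's equations and principal unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Naji's characterization of circle graphs to the graphs that have principally unimodular orientations, that is, to regular delta-matroids. An oriented graph determines a cubic form and an ideal of quadrics over $GF(2)$. Naji's equations say that the form lies in the ideal. We prove that a graph has a principally unimodular orientation if and only if, for some orientation, the form lies in the radical of the ideal. Consequently these graphs too are characterized by linear equations over $GF(2)$. We also solve a problem of Traldi, by obtaining all Naji solutions of a connected circle graph, and their exact number, from its split decomposition.

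\bigskip

Mathematics Subject Classification. 05C50, 05B35
\end{abstract}

\section{Introduction}

Our subject is the following class of graphs.

\begin{definition}
An \emph{orientation} of a simple graph $G=(V,E)$ is a skew-symmetric $V\times V$ matrix $A$ with $A_{vw}=\pm1$ if $vw\in E$, and $A_{vw}=0$ otherwise. It is \emph{principally unimodular} (PU) if $\Pf A[S]\in\{0,\pm1\}$ for every principal submatrix $A[S]$. A graph that has such an orientation is \emph{PU-orientable}.
\end{definition}

(The Pfaffian is $0$ in odd order and $1$ in order $0$.)

The PU-orientable graphs are the fundamental graphs of regular delta-matroids, and they have two classical sources. A bipartite graph is PU-orientable exactly when it is a fundamental graph of a regular matroid, and Bouchet \cite{B} proved that every circle graph is PU-orientable. Bouchet, Cunningham and Geelen \cite{BCG} showed that a PU orientation of a prime graph is essentially unique. Geelen \cite{Ge} proved that an even delta-matroid is regular if and only if it is binary and ternary. More recent work on the class includes that of Geelen and Oum \cite{GO}, Jin and Kim \cite{JK}, and Baker, Ding and Kim \cite{BDK}.

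Each of the two sources is characterized by parity conditions. For regular matroids this is Camion's theorem \cite{Ca}. For circle graphs it is Naji's theorem \cite{N}, which was reproved by Gasse \cite{Ga}, Traldi \cite{T}, and Geelen and Lee \cite{GL}. Traldi asked how Naji's equations are related to delta-matroids, and how their solutions are related to the split decomposition.

We show that the theorems of Camion and Naji concern a single polynomial, and that this polynomial characterizes the whole class of PU-orientable graphs. Take an indeterminate $z_v$ for each vertex, and in $GF(2)[z_v:v\in V]$ let
\[
I(G)=\Bigl(z_v\sum_{w\in N(v)}z_w\ :\ v\in V\Bigr),\qquad
C_A=\sum_{A_{vw}=1}z_v^2z_w+\sum_{v\in V}\ \sum_{\{w,x\}\subseteq N(v)}z_vz_wz_x ,
\]
where the last sum is over 2-element subsets. In Section 2 we observe that Naji's theorem has the following form: $G$ is a circle graph if and only if $C_A\in I(G)$ for some orientation $A$. Our main theorem replaces the ideal by its radical.

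Call $(X,Y)$ an \emph{even pair} if $X,Y\subseteq V$ and every vertex of $X\cup Y$ has an even number of neighbors in $X$ and an even number in $Y$. The two sets may intersect. Let $E(X,Y)$ be the set of ordered pairs $(x,y)\in X\times Y$ with $xy\in E$. For an even pair, $|E(X,Y)|$ is even.

\begin{theorem}
\label{main}The following properties of a simple graph $G$ are equivalent.

(i) $G$ has a PU orientation.

(ii) $G$ has an orientation $A$ with $C_A\in\sqrt{I(G)}$.

(iii) $G$ has an orientation in which no principal Pfaffian is congruent to $2$ modulo $4$.

(iv) These equations have a solution over $GF(2)$:
\begin{align*}
\beta(v,w)+\beta(w,v)&=1 &&\text{for each edge }vw,\\
\sum_{(x,y)\in E(X,Y)}\beta(x,y)&=\frac{|E(X,Y)|}{2} &&\text{for each even pair }(X,Y).
\end{align*}
If $G$ is prime then the four conditions describe the same orientations, where $\beta(v,w)=1$ stands for $A_{vw}=1$.
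\end{theorem}

Our second theorem answers Traldi's question about splits. Geelen conjectured that the Naji solutions which do not come from double occurrence words are explained by splits (see \cite{T}). Traldi showed that a prime graph has no such solutions, and he gave a lower bound for the number of solutions of a graph that has a split. Geelen and Lee \cite{GL} showed how one such solution produces a split. We give a complete description; the terminology is explained in Sections 2 and 3.

\begin{theorem}
\label{count}Let $G$ be a connected circle graph with at least two vertices. The Naji solutions of $G$ are exactly the sums of an odd number of solutions that come from double occurrence words. If the standard split decomposition of $G$ has prime components of orders $p_1,\dots,p_s$ and degenerate components of orders $k_1,\dots,k_t$, then there are $2^d$ Naji solutions, where
\[
d=1+\sum_{i=1}^{s}p_i+\sum_{j=1}^{t}\left(\binom{k_j}{2}-1\right).
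\]
\end{theorem}

One limitation should be stated at the outset. The system (iv) has only $2|E|$ unknowns, but it may have exponentially many equations, so we do not obtain a polynomial-time recognition algorithm. For each fixed $r$, though, the condition $C_A^{2^r}\in I(G)$ is a linear system of polynomial size. The case $r=0$ is Naji's system, and we show in Section 9 that the case $r=1$ already covers all graphic and cographic matroids.

\section{Naji's equations and a cubic form}

The \emph{interlacement graph} of a double occurrence word has the letters as vertices, with $v$ adjacent to $w$ when their occurrences alternate. The graphs that arise in this way are the \emph{circle graphs}.

\begin{definition}
\cite{N} A \emph{Naji solution} of $G$ assigns an element $\beta(v,w)\in GF(2)$ to each ordered pair of distinct vertices, so that the following hold for distinct $v,w,x$.

(a) If $vw\in E$ then $\beta(v,w)+\beta(w,v)=1$.

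(b) If $vw\in E$ and $vx,wx\notin E$ then $\beta(x,v)+\beta(x,w)=0$.

(c) If $vw,vx\in E$ and $wx\notin E$ then $\beta(v,w)+\beta(v,x)+\beta(w,x)+\beta(x,w)=1$.
\end{definition}

Naji's theorem says that the graphs with Naji solutions are exactly the circle graphs. To obtain a solution from a word, mark the two occurrences of each letter $v$ as $v^{in}$ and $v^{out}$, and let $\beta(v,w)=0$ if and only if $v^{in},w^{out},v^{out}$ occur in this cyclic order. Following \cite{GL}, we call these solutions \emph{chordal}.

For an orientation $A$, define the integer polynomials $Q_v=z_v(Az)_v$. Their reductions modulo 2 generate $I(G)$, and $\sum_vQ_v=z^TAz=0$. Expanding gives
\[
\sum_vQ_v\cdot\bigl(z_v+(Az)_v\bigr)=\sum_{v,w}(A_{vw}+A_{vw}^2)z_v^2z_w+2\sum_v\sum_{\{w,x\}\subseteq N(v)}A_{vw}A_{vx}z_vz_wz_x .
\]
All the coefficients are even, and
\begin{equation}
C_A\equiv\frac12\sum_vQ_v\cdot\bigl(z_v+(Az)_v\bigr)\pmod2. \label{half}
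\end{equation}

\begin{proposition}
\label{ideal}$G$ has a Naji solution if and only if $C_A\in I(G)$ for some orientation $A$.
\end{proposition}

\begin{proof}
Work over $GF(2)$. By homogeneity, $C_A\in I(G)$ if and only if $C_A=\sum_vQ_v\ell_v$ for some linear forms $\ell_v=\sum_x\beta(x,v)z_x$. As $\sum_vQ_v=0$, we may add one linear form to all the $\ell_v$, and so arrange that $\beta(v,v)=0$ for every $v$. Now compare the coefficients of $C_A$ with those of
\[
\sum_vQ_v\ell_v=\sum_{vw\in E}z_vz_w(\ell_v+\ell_w).
\]
For an edge $vw$, the monomial $z_v^2z_w$ says that $\beta(v,w)=1$ if and only if $A_{vw}=1$. An orientation with this property exists exactly when (a) holds.

Assume (a), and consider a monomial $z_vz_wz_x$. If $vw$ is the only edge among these three vertices, we obtain (b). If the edges are $vw$ and $vx$, we obtain
\[
\beta(x,v)+\beta(x,w)+\beta(w,v)+\beta(w,x)=1,
\]
which is equivalent to (c). If the vertices form a triangle, we obtain the sum of three equations of type (a). No other monomial occurs on either side.
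\end{proof}

\section{Prime graphs and splits}

Let $(g_{vw})$ be the adjacency matrix of $G$ over $GF(2)$. The \emph{cut-rank} $r(X)$ is the rank of its $X\times(V-X)$ submatrix. We write $X'$ for the set of vertices in $X$ that have a neighbor outside $X$. Thus $r(X)\leq1$ if and only if every vertex of $X'$ is adjacent to every vertex of $(V-X)'$.

A \emph{split} is a partition $(X,Y)$ of $V$ with $|X|,|Y|\geq2$ and $r(X)\leq1$. Every graph of order 4 has a split. A graph of order at least 5 without a split is \emph{prime}; such a graph is connected and has no cutpoint.

Suppose $G$ is connected and $(X,Y)$ is a partition with $r(X)=1$. Choose $x_0\in X'$ and $y_0\in Y'$. Then $G$ is the \emph{composition} of the induced subgraphs $G_X=G[X+y_0]$ and $G_Y=G[Y+x_0]$. The next fact is well known; see \cite{BCG}.

\begin{proposition}
\label{compose}If $G_X$ and $G_Y$ are PU-orientable then so is $G$.
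\end{proposition}

\begin{proof}
Let $B$ and $D$ be PU orientations of $G_X$ and $G_Y$. Orient $G$ by $A[X]=B[X]$, $A[Y]=D[Y]$, and $A_{xy}=B_{xy_0}D_{x_0y}$ for $x\in X$, $y\in Y$. Let $S\subseteq X$ and $T\subseteq Y$. In $\Pf A[S\cup T]$, the matchings that have $j$ edges from $S$ to $T$ contribute a linear combination of $j\times j$ minors of the $X\times Y$ block. This block has rank 1, so only $j\leq1$ matters. Hence the Pfaffian is $\pm\Pf B[S]\Pf D[T]$ if $|S|$ and $|T|$ are even, and $\pm\Pf B[S+y_0]\Pf D[T+x_0]$ if they are odd.
\end{proof}

\medskip

In Section 8 we will use Cunningham's decomposition theorem \cite{Cu}; see also \cite{GP}. Call complete graphs and stars \emph{degenerate}. A connected graph of order at least 3 is obtained by compositions from a unique tree of components of order at least 3, such that each component is prime or degenerate and no two adjacent components have a degenerate composition. This is the \emph{standard split decomposition}. We regard $K_2$ as a single degenerate component.

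The vertices of a component $K$ correspond to the parts of a partition of $V$, the \emph{branches} at $K$. Cunningham's theorem also describes all the splits. In particular, if $K$ is degenerate then every union of branches at $K$ has cut-rank at most 1; and if $Z$ is any other set with $r(Z)\leq1$, then $Z$ or $V-Z$ is a nonempty proper subset of one branch at $K$.

\section{Pivoting}

Let $A$ be an orientation of $G$, let $vw$ be an edge, and let $P=A[\{v,w\}]$. The \emph{principal pivot transform} is defined by
\[
A=\begin{pmatrix}P&R\\-R^T&D\end{pmatrix},\qquad
A\ast vw=\begin{pmatrix}P^{-1}&-P^{-1}R\\-R^TP^{-1}&D+R^TP^{-1}R\end{pmatrix}.
\]
It is a skew-symmetric integer matrix. Tucker's determinant formula \cite{Tu} gives
\begin{equation}
|\Pf(A\ast vw)[S]|=|\Pf A[S\,\Delta\,\{v,w\}]|\qquad\text{for all }S\subseteq V. \label{tucker}
\end{equation}
Modulo 2, $A\ast vw$ is the adjacency matrix $(g'_{yz})$ of a graph $G^{vw}$. For $y,z\notin\{v,w\}$ we have
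\begin{equation}
g'_{vy}=g_{wy},\qquad g'_{wy}=g_{vy},\qquad g'_{yz}=g_{yz}+g_{yv}g_{wz}+g_{yw}g_{vz}. \label{pivot}
\end{equation}
The graphs $G$ and $G^{vw}$ have the same cut-rank function \cite{O}, and hence the same splits.

\begin{definition}
An orientation is \emph{admissible} if none of its principal Pfaffians is congruent to $2$ modulo $4$.
\end{definition}

Suppose $A$ is admissible. By (\ref{tucker}), no principal Pfaffian of $A\ast vw$ is congruent to 2 modulo 4, and in particular no entry is. Let $A^{vw}$ be obtained from $A\ast vw$ by replacing each entry with the element of $\{0,\pm1\}$ that is congruent to it modulo 4. Then $A^{vw}$ is an admissible orientation of $G^{vw}$.

\section{Examples}

\subsection{Complete graphs}

In an orientation of $K_4$ the Pfaffian
\[
A_{ab}A_{cd}-A_{ac}A_{bd}+A_{ad}A_{bc}
\]
is odd, so every orientation of $K_4$ is admissible. When the three terms are equal the Pfaffian is $\pm3$, and we call $\{a,b,c,d\}$ a \emph{bad clique}. The last sentence of Theorem \ref{main} therefore fails without the hypothesis that $G$ is prime.

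\subsection{Wheel graphs}

Consider the wheel with hub $h$ and rim $v_1,\dots,v_n$, where $n\geq5$. For each $i$, the sets $\{v_{i-1},v_{i+1}\}$ and $\{v_{i-1},v_i,h\}$ form an even pair. Its equation is
\[
\beta(v_{i-1},v_i)+\beta(v_{i+1},v_i)+\beta(v_{i-1},h)+\beta(v_{i+1},h)=0.
\]
In the sum of these $n$ equations the spokes cancel, and each rim edge contributes 1. So the system (iv) has no solution when $n$ is odd.

\subsection{Adding an edge}

In view of Seymour's theorem on regular matroids \cite{S}, one might try to prove Theorem \ref{main} by cutting a PU-orientable graph into circle graphs and bipartite graphs. An elementary construction shows that cuts of bounded rank cannot achieve this.

\begin{proposition}
For every $k\geq1$ there are arbitrarily large PU-orientable graphs, neither bipartite nor circle graphs, in which $r(X)\geq\min\{|X|,|V-X|,k\}-1$ for all $X$.
\end{proposition}

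\begin{proof}
Take a large graph $D$ whose connectivity and girth are both at least $k+6$. Let $G_0$ be its fundamental graph with respect to a spanning tree $T$: the vertices of $G_0$ are the edges of $D$, and each edge outside $T$ is adjacent to the edges of $T$ in its fundamental circuit. The cycle matroid of $D$ is $(k+1)$-connected \cite[Chapter 8]{Ox}, so $r(X)\geq\min\{|X|,|V-X|,k\}$ in $G_0$ \cite{O}.

Choose distinct $e,f\in T$ and let $G=G_0+ef$. Each cut-rank changes by at most 1. As $G_0$ is connected, $G$ is not bipartite. Also, $G-e$ is a fundamental graph of the nonplanar graph $D/e$, so $G$ is not a circle graph \cite{F}.

A network matrix of $D$ gives a PU orientation $A_0$ of $G_0$. Extend it to an orientation $A$ of $G$. The only principal Pfaffians that can change are those with $e,f\in S$, and for these
\[
\Pf A[S]=\Pf A_0[S]\pm\Pf A_0[S-e-f].
\]
The first term vanishes unless $|S\cap T|=|S-T|$, and the second vanishes unless $|S\cap T|=|S-T|+2$. Hence $A$ is PU.
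\end{proof}

\section{Step 1 of the proof: Pfaffians modulo 4}

We first show that conditions (ii), (iii) and (iv) of Theorem \ref{main} describe the same orientations in every graph.

Fix an orientation $A$. For $S\subseteq V$, let $L_S$ be the space of vectors $u\in GF(2)^V$ that are supported in $S$ and have $(Au)_v=0$ for all $v\in S$. A \emph{lift} of $u$ is a vector $\hat u$ supported in $S$, whose entries are rational with odd denominators, and which reduces to $u$ modulo 2. For $u,w\in L_S$ define
\[
\lambda_S(u,w)=\tfrac12\,\hat u^TA\hat w\pmod2 .
\]
The entries of $A\hat u$ and $A\hat w$ indexed by $S$ are even. Therefore $\hat u^TA\hat w$ is even, and changing either lift changes it by a multiple of 4. So $\lambda_S$ is a well-defined bilinear form on $L_S$.

\begin{theorem}
\label{step1}The following properties of an orientation $A$ are equivalent.

(1) $\lambda_S=0$ for every $S\subseteq V$.

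(2) $C_A\in\sqrt{I(G)}$.

(3) $A$ is admissible.

(4) The corresponding $\beta$ satisfies the equations of Theorem \ref{main}(iv).
\end{theorem}

\begin{proof}
We compare each of the last three properties with the first.

(2): Let $F$ be the algebraic closure of $GF(2)$. A point $z\in F^V$ is a zero of $I(G)$ exactly when $Az$ vanishes on the support of $z$. So the zero set of $I(G)$ is the union of the $F$-spans of the spaces $L_S$. By the Nullstellensatz, (2) says that $C_A$ vanishes on each of these spans.

Let $u_1,\dots,u_m$ be a basis of $L_S$, with $\{0,1\}$-valued lifts $\hat u_i$. Substitute $z=\sum_it_i\hat u_i$ in (\ref{half}), the $t_i$ being indeterminates. If $v\notin S$ then $Q_v=0$. If $v\in S$ then $(Az)_v=2y_v$, where $y_v=\sum_jt_j(A\hat u_j)_v/2$ has integer coefficients. Modulo 2 we have $z_v^2=\sum_it_i^2(\hat u_i)_v$, and hence
\[
C_A\Bigl(\sum_it_iu_i\Bigr)=\sum_{v\in S}z_v^2y_v=\sum_{i,j}\lambda_S(u_i,u_j)\,t_i^2t_j .
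\]
The monomials $t_i^2t_j$ are distinct and $F$ is infinite. So $C_A$ vanishes on the $F$-span of $L_S$ if and only if $\lambda_S=0$.

(3): Given $S$, choose a maximal $R\subseteq S$ such that $\det A[R]$ is odd. For $i\in S-R$, let $\hat u_i$ be the unique vector supported in $R+i$ whose $i$th entry is 1 and for which $A\hat u_i$ vanishes on $R$. Its entries have odd denominators. The numbers
\[
B_{ij}=\hat u_i^TA\hat u_j=(A\hat u_j)_i\qquad(i,j\in S-R)
\]
form the Schur complement of $A[R]$ in $A[S]$, so
\[
\Pf A[R\cup J]=\pm\Pf A[R]\,\Pf B[J]\qquad\text{for }J\subseteq S-R.
\]
By the maximality of $R$, every $B_{ij}$ is even. The reductions $u_i$ of the $\hat u_i$ therefore form a basis of $L_S$, and $\lambda_S(u_i,u_j)\equiv B_{ij}/2$.

If $\lambda_S\neq0$, it follows that $\Pf A[R+i+j]\equiv2\pmod4$ for some $i$ and $j$. Conversely, suppose $\Pf A[S]\equiv2\pmod4$. As all entries of $B$ are even, $S-R$ must consist of two elements $i,j$, and then $\lambda_S(u_i,u_j)=1$.

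(4): The even pairs are exactly the pairs of supports of two vectors $u,w$ that lie in a common $L_S$. Regard the values of $\beta$ as the integers 0 and 1, so that $A_{xy}=2\beta(x,y)-1$ on edges. For an even pair $(X,Y)$ we then have
\[
\lambda_S(u,w)\equiv\frac12\sum_{(x,y)\in E(X,Y)}A_{xy}=\sum_{(x,y)\in E(X,Y)}\beta(x,y)-\frac{|E(X,Y)|}{2}.
\]
So the equation of this pair says precisely that $\lambda_S(u,w)=0$.
\end{proof}

\section{Step 2 of the proof: finding a split}

It remains to pass from congruences to equalities. Bad cliques turn out to be the only obstacle, and they force splits. This plan is modeled on the proof of Naji's theorem by Geelen and Lee \cite{GL}, in which a non-chordal $K_4$ or claw forces a split. Naji's equations are not available here, and we use pivots in their place.

\begin{lemma}
\label{findbad}Suppose $G$ has an admissible orientation $A$ that is not PU. Then some graph obtained from $G$ by a sequence of pivots has an admissible orientation with a bad clique.
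\end{lemma}

\begin{proof}
Use induction on the size of a set $S$ with $|\Pf A[S]|\geq2$. Such a set contains an edge $vw$. If $A\ast vw$ has an entry outside $\{0,\pm1\}$, then (\ref{tucker}) gives a set of at most four vertices whose Pfaffian in $A$ has absolute value at least 2. As $A$ is admissible, that set is a bad clique. Otherwise $A^{vw}=A\ast vw$, and $|\Pf A^{vw}[S-v-w]|\geq2$. The inductive hypothesis now applies to $A^{vw}$.
\end{proof}

\begin{lemma}
\label{local}Let $K=\{a,b,c,d\}$ be a bad clique in an admissible orientation $A$, and let $x\notin K$. Then $|N(x)\cap K|\neq2$. If $N(x)\cap K=K-b$, then $K-b+x$ is a bad clique.
\end{lemma}

\begin{proof}
By admissibility, a principal Pfaffian with exactly two nonzero terms is 0.

If $N(x)\cap K=\{a,b\}$, then the sets $\{x,a,b,c\}$ and $\{x,a,b,d\}$ give
\[
A_{xa}A_{bc}=A_{xb}A_{ac}\qquad\text{and}\qquad A_{xa}A_{bd}=A_{xb}A_{ad}.
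\]
Hence $A_{ac}A_{bd}=A_{ad}A_{bc}$, and two terms of $\Pf A[K]$ cancel. This is impossible for a bad clique.

If $N(x)\cap K=K-b$, then for distinct $i,j\in K-b$ the set $\{x,b,i,j\}$ gives $A_{xi}A_{bj}=A_{xj}A_{bi}$. So rows $x$ and $b$ agree on $K-b$ up to a common sign, and $|\Pf A[K-b+x]|=3$.
\end{proof}

\medskip

The next proof uses the digraph of Cunningham's algorithm for finding splits \cite{Cu}. Its shortest paths are blocking sequences in the sense of \cite{BCG}.

\begin{theorem}
\label{step2}If an admissible orientation of $G$ has a bad clique, then $G$ has a split.
\end{theorem}

\begin{proof}
Suppose $G$ has no split, and let $K=\{a,b,c,d\}$ be a bad clique. For distinct vertices $y$ and $z$, draw an arc $y\to z$ when
\[
g_{yz}\neq g_{yc}\,g_{az}.
\]
No arc leaves $a$, and no arc enters $c$. Let $X$ consist of $a$ and the vertices reachable from $b$. Then $a,b\in X$ and $c\notin X$. No arc leaves $X$, so $r(X)\leq1$. As $G$ has no split, $d\in X$. Thus there is a directed path
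\[
b=x_0\to x_1\to\dots\to x_m=d .
\]
Choose the graph without splits, its admissible orientation, the labeled bad clique and the path so that $m$ is as small as possible.

There is no arc $b\to d$, so $m\geq2$. The interior vertices of the path lie outside $K$. By minimality there is no arc $x_i\to x_j$ with $j\geq i+2$. Write $x=x_1$. Considering the arcs that leave $b$, we find
\begin{equation}
g_{bx}\neq g_{ax},\qquad\text{and}\qquad g_{bx_j}=g_{ax_j}\quad\text{for }2\leq j\leq m. \label{same}
\end{equation}
It follows that if we interchange the roles of $a$ and $b$, then $a,x_1,\dots,x_m$ is a directed path in the new digraph. So we are free to make this interchange. By (\ref{same}) and Lemma \ref{local}, $N(x)\cap K$ is one of $\{a\}$, $\{b\}$, $\{a,c,d\}$, $\{b,c,d\}$. Two cases remain.

\medskip

Case 1. $N(x)\cap K=\{a,c,d\}$. By Lemma \ref{local}, $\{a,x,c,d\}$ is a bad clique. It defines the same digraph, and the path $x_1\to\dots\to x_m$ contradicts the choice of $m$.

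\medskip

Case 2. $N(x)\cap K=\{b\}$. The graph $G^{bx}$ has no split, and $A^{bx}$ is an admissible orientation of it. Let $K^*=\{a,x,c,d\}$. As $x$ has no neighbor in $\{a,c,d\}$, formula (\ref{tucker}) shows that the off-diagonal entries of $(A\ast bx)[K^*]$ are $\pm1$. It also gives $|\Pf(A\ast bx)[K^*]|=|\Pf A[K]|=3$. So $K^*$ is a bad clique of $A^{bx}$.

We claim that $x_1\to\dots\to x_m$ is a path in the digraph defined by $G^{bx}$ and the edge $ac$. This will again contradict the choice of $m$.

Since $g_{xc}=0$, the original arcs leaving $x$ go precisely to the neighbors of $x$. Hence $g_{xx_2}=1$, and $g_{xx_j}=0$ for $j\geq3$. By (\ref{pivot}) and (\ref{same}),
\[
g'_{xx_2}=g_{bx_2}=g_{ax_2},\qquad g'_{xc}=1,\qquad g'_{ax_2}=g_{ax_2}+1 .
\]
So $x\to x_2$ is an arc of the new digraph. Now let $y=x_i$ and $z=x_{i+1}$, where $i\geq2$. The same formulas give
\[
g'_{yz}=g_{yz}+g_{yx}g_{az},\qquad g'_{yc}=g_{yc}+g_{yx},\qquad g'_{az}=g_{az}.
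\]
Therefore $g'_{yz}+g'_{yc}g'_{az}=g_{yz}+g_{yc}g_{az}=1$, and $y\to z$ is an arc of the new digraph too.
\end{proof}

\begin{corollary}
\label{prime}Every admissible orientation of a graph without splits is PU.
\end{corollary}

\begin{proof}
Pivots preserve splits, so this follows from Lemma \ref{findbad} and Theorem \ref{step2}.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{step1}, conditions (ii), (iii) and (iv) describe the same orientations. Every PU orientation is admissible, and Corollary \ref{prime} gives the converse when $G$ has no split.

We finish by showing that (iii) implies (i), by induction on $|V|$. Property (iii) passes to induced subgraphs. If $G$ is disconnected, take the direct sum of PU orientations of its connected components. If $G$ is connected and has a split, use Proposition \ref{compose}. Otherwise use Corollary \ref{prime}.
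\end{proof}

\medskip

In particular, Bouchet's theorem that circle graphs are PU-orientable follows from the easy direction of Naji's theorem and the inclusion $I(G)\subseteq\sqrt{I(G)}$.

\section{Counting Naji solutions}

In this section we prove Theorem \ref{count}. Throughout, $G$ is a connected circle graph of order at least 2. Let $H(G)$ be the solution space of the homogeneous versions of (a), (b) and (c). The Naji solutions form a coset of $H(G)$.

As in \cite{T}, let $\rho$ be the function that is identically 1. Let $\delta(v)$ be the function whose value is 1 at the pairs $(v,w)$ with $w\neq v$ and the pairs $(w,v)$ with $w\in N(v)$, and 0 elsewhere. Reversing a word adds $\rho$ to its chordal solution, and interchanging $v^{in}$ and $v^{out}$ adds $\delta(v)$. We use Traldi's uniqueness theorem.

\begin{theorem}
\label{unique}\cite{T} If $G$ is a prime circle graph, then $\rho$ and the $\delta(v)$, $v\in V$, form a basis of $H(G)$.
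\end{theorem}

\begin{definition}
For $X\subseteq V$ with $r(X)\leq1$, let $\sigma_X(v,w)=1$ if $v,w\in X$ or $v\in X-X'$, and let $\sigma_X(v,w)=0$ otherwise. Let $\Sigma(G)$ be the span of the $\sigma_X$.
\end{definition}

Notice that $\sigma_V=\rho$, $\sigma_{V-v}=\rho+\delta(v)$ and $\sigma_{\{v\}}=\sigma_\varnothing=0$.

\begin{proposition}
\label{reflect}Each $\sigma_X$ is the sum of two chordal solutions. In particular, $\Sigma(G)\subseteq H(G)$.
\end{proposition}

\begin{proof}
We may assume that $(X,Y)$ is a split. Let $W_1y_0W_3y_0$ and $W_2x_0W_4x_0$ be words for $G_X$ and $G_Y$. Then $W_1W_2W_3W_4$ is a word for $G$, and $X'$ consists of the letters that occur once in $W_1$ and once in $W_3$. Mark the occurrences, and then reverse each of $W_1$ and $W_3$ in place. The result is another word for $G$.

Consider the cyclic order of $v^{in},w^{out},v^{out}$. It is reversed if $v,w\in X$, and it is unchanged if $v\in Y$. If $v\in X$ and $w\in Y$, it is reversed exactly when the two occurrences of $v$ lie in the same $W_i$, that is, when $v\notin X'$. So the two chordal solutions differ by $\sigma_X$.
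\end{proof}

\begin{lemma}
\label{extend}If $(X,Y)$ is a partition with $r(X)=1$, then every element of $\Sigma(G_Y)$ is the restriction of an element of $\Sigma(G)$.
\end{lemma}

\begin{proof}
Let $Z\subseteq Y+x_0$ have cut-rank at most 1 in $G_Y$. Put $\hat Z=Z$ if $x_0\notin Z$, and $\hat Z=Z\cup X$ otherwise. Every vertex of $X$ has either no neighbor in $Y$ or the same neighbors in $Y$ as $x_0$. So $r(\hat Z)\leq1$ in $G$, and a vertex of $Z$ has a neighbor outside $\hat Z$ in $G$ if and only if it has a neighbor outside $Z$ in $G_Y$. Hence $\sigma_{\hat Z}$ restricts to $\sigma_Z$.
\end{proof}

\begin{lemma}
\label{vertex}Suppose $G-v$ is connected, and let $H_v$ consist of the elements of $H(G)$ that vanish on $G-v$. Then $H_v\subseteq\Sigma(G)$. Moreover, $\gamma\mapsto\{w:\gamma(v,w)=1\}$ is a bijection from $H_v$ onto
\[
\mathcal{S}=\{S\subseteq V-v:\ r(S)\leq1\text{ and }r(S+v)\leq1\}.
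\]
\end{lemma}

\begin{proof}
For $\gamma\in H_v$ write $s(w)=\gamma(v,w)$ and $t(w)=\gamma(w,v)$, and let $S=\{w:s(w)=1\}$. Let $M=V-v-N(v)$, and fix $u_0\in N(v)$. For $u,u'\in N(v)$ and $w,w'\in M$, the homogeneous equations give the following.

\begin{itemize}
\item $t(u)=s(u)$.
\item If $uu'\notin E$ then $s(u)=s(u')$.
\item If $ww'\in E$ then $s(w)=s(w')$.
\item If $uw\in E$ then $t(w)=s(u)+s(w)$, and if $uw\notin E$ then $t(w)=0$.
\end{itemize}

So $s$ determines $t$, and the map is injective. Adding $\delta(v)$ replaces $S$ by $V-v-S$, and $\mathcal{S}$ is closed under this operation. We may therefore restrict attention to sets $S$ with $u_0\notin S$.

Let $T=\{w\in M:t(w)=1\}$. If $T=\varnothing$, the edges between $S$ and $V-v-S$ are exactly the pairs in $(S\cap N(v))\times(N(v)-S)$. If $T\neq\varnothing$, then every vertex of $T$ is adjacent to all of $N(v)$. It follows that $s$ is constant on $N(v)$, so $S\cap N(v)=\varnothing$ and $T\subseteq S$. The edges leaving $S$ are then exactly the pairs in $T\times N(v)$. In both cases $S\in\mathcal{S}$.

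Conversely, let $S\in\mathcal{S}$ with $u_0\notin S$. If $S\neq\varnothing$ then some vertex outside $S+v$ has a neighbor in $S$, because $G-v$ is connected. As $r(S)\leq1$, that vertex is adjacent to all of $S'$. Also, $v$ is adjacent to $u_0$. Hence $(S+v)'=S'+v$, and this is true for $S=\varnothing$ as well. It follows that $\sigma_S+\sigma_{S+v}$ vanishes on $G-v$ and is mapped to $S$. This proves surjectivity, and also $H_v\subseteq\Sigma(G)$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{count}]
By Proposition \ref{reflect}, it suffices to show that $H(G)=\Sigma(G)$ and $\dim H(G)=d$. This is clear for $K_2$, and it follows from Theorem \ref{unique} if $G$ is prime. Otherwise we use induction on $|V|$. Let $K$ be a leaf of the standard split decomposition, or its only component, and let $k\geq3$ be the order of $K$.

\medskip

Case 1. $K$ is degenerate. At least two branches at $K$ are single vertices. Call two of them $v$ and $x_0$, where $v$ is not the center if $K$ is a star. Then $v$ is pendant or has a twin, so $G-v$ is connected. Also $r(\{v,x_0\})=1$. By Lemma \ref{extend} and induction, restriction maps $\Sigma(G)$ onto $H(G-v)$. The kernel of the restriction $H(G)\to H(G-v)$ is $H_v\subseteq\Sigma(G)$. Hence $H(G)=\Sigma(G)$.

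We claim that $\mathcal{S}$ consists of the $2^{k-1}$ unions of branches at $K$ other than $\{v\}$. These unions certainly belong to $\mathcal{S}$. By Section 3, any other $S\in\mathcal{S}$ would be a nonempty proper subset of one branch. But then $S+v$ is not a union of branches, and as $k\geq3$, neither $S+v$ nor its complement lies in one branch. This contradicts $r(S+v)\leq1$. So $\dim H(G)=\dim H(G-v)+k-1$.

The standard decomposition of $G-v$ is obtained by deleting $v$ from $K$, except that $K$ disappears if $k=3$ and there are other components. Either way, $d$ decreases by $k-1$.

\medskip

Case 2. $K$ is prime. There is a split $(X,Y)$ with $G_X\cong K$, and the remaining components form the standard decomposition of $G_Y$. By Lemma \ref{extend} and induction, restriction maps $\Sigma(G)$ onto $H(G_Y)$. Let $H_0$ be the kernel of the restriction $H(G)\to H(G_Y)$. We must show that $H_0\subseteq\Sigma(G)$ and $\dim H_0=k$.

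We first show that an element $\gamma\in H_0$ which vanishes on $G_X$ is zero. Note that $G[X]$ is connected, as $G_X$ is prime.

Let $y\in Y'$, and apply Lemma \ref{vertex} to the vertex $y$ of the prime graph $G[X+y]$. There $\mathcal{S}=\{\varnothing,X\}$. Since $\gamma(y,x_0)=0$, we conclude that $\gamma$ vanishes on $G[X+y]$.

Now let $y\in Y-Y'$ and $x\in X$. By (b), $\gamma(y,x)=\gamma(y,x_0)=0$. Take a path $y=y_1,\dots,y_j,y'$ with $y_1,\dots,y_j\in Y-Y'$ and $y'\in Y'$. By (b) again, $\gamma(x,y)=\gamma(x,y_j)$. If $x\notin X'$ then $\gamma(x,y_j)=\gamma(x,y')=0$. If $x\in X'$ then (c) gives
\[
\gamma(x,y_j)=\gamma(y_j,x)+\gamma(y',x)+\gamma(y',y_j)=0 .
\]
Thus $\gamma=0$.

So restriction embeds $H_0$ in $\{\gamma\in H(G_X):\gamma(x_0,y_0)=0\}$, which has dimension $k$ by Theorem \ref{unique}. On the other hand, the $k$ elements
\[
\delta(x)\ \ (x\in X-x_0),\qquad\sigma_X,\qquad\sigma_Y+\rho+\delta(x_0)
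\]
of $\Sigma(G)$ lie in $H_0$. Their restrictions to $G_X$ are the $\delta(x)$, $\rho+\delta(y_0)$ and $\rho+\delta(x_0)$, which are independent. Hence they form a basis of $H_0$.
\end{proof}

\medskip

For instance, $d=\binom n2$ for $K_n$, $d=5$ for $C_4$, and $d=n+2$ for a cycle of length $n-1\geq5$ with one pendant vertex attached. These values agree with the direct calculations in \cite{T}.

\section{Bipartite graphs}

Pivots preserve bipartiteness, so no bad clique can arise from a bipartite graph. By Lemma \ref{findbad}, every admissible orientation of a bipartite graph is PU, whether or not the graph is prime. The equations (iv) then say that if a submatrix of the signed biadjacency matrix has even row sums and even column sums, its entries add up to a multiple of 4. This is Camion's criterion for total unimodularity \cite{Ca}.

A fundamental graph of a nonplanar graph is not a circle graph \cite{F}, so its cubic form lies outside $I(G)$. One squaring is enough to bring it inside. The use of vertex potentials in the proof is suggested by the equations of Geelen and Gerards for graphic matroids \cite{GG}.

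\begin{theorem}
If $G$ is a fundamental graph of a graphic or cographic matroid, then $C_A^2\in I(G)$ for some orientation $A$.
\end{theorem}

\begin{proof}
A matroid and its dual have the same fundamental graphs. So let $G$ be the fundamental graph of a connected digraph $D$ with respect to a spanning tree $T$. Write $z=p+q$, where $q$ is supported in $T$ and $p$ is supported outside $T$.

For a function $U$ on $V(D)$ and an edge $e$ from $x$ to $y$, let $(\partial U)_e=U_y-U_x$. Choose integer linear forms $U_x$ in $q$ such that $(\partial U)_e=q_e$ for $e\in T$. Define the orientation $A$ by $(Aq)_e=(\partial U)_e$ for $e\notin T$. Put $\pi=p+Ap$, so that $Q_e=\pi_e(\partial U)_e$ for every edge $e$. As $\sum_eQ_e=0$ identically in $q$, we have $\sum_e\pi_e(\partial h)_e=0$ for every function $h$ on $V(D)$.

Let $u^{(2)}$ denote the coordinatewise square of $u$, and define the integer polynomial
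\[
f(u,w)=\frac12\sum_e\bigl((Au)_e^2-(Au^{(2)})_e\bigr)\,w_e .
\]
By (\ref{half}) and skew-symmetry, $C_A\equiv f(z,z)=f(p,q)+f(q,p)$.

Write $U_x(q)^2=U_x(q^{(2)})+2h_x$, where $h_x$ is an integer polynomial. If $e$ has tail $x(e)$, then
\[
\tfrac12\bigl((\partial U(q))_e^2-(\partial U(q^{(2)}))_e\bigr)=(\partial h)_e-U_{x(e)}(\partial U)_e .
\]
The left side is 0 for $e\in T$. Multiplying by $\pi_e$ and summing over $e$, we obtain $f(q,p)=-\sum_eU_{x(e)}Q_e$. Next, skew-symmetry and $\sum_eQ_e=0$ give
\[
f(p,q^{(2)})+f(q,p^{(2)})=\frac12\sum_eQ_e^2=-\sum_{e<e'}Q_eQ_{e'} .
\]

Now reduce modulo 2. The substitution $p\mapsto p^{(2)}$ takes each $Q_e$ to a multiple of itself, so it preserves $I(G)$. As $f(q,p)\in I(G)$, we obtain in turn $f(q,p^{(2)})\in I(G)$, $f(p,q^{(2)})\in I(G)$, and $f(p,q)^2=f(p^{(2)},q^{(2)})\in I(G)$. Hence $C_A^2=f(p,q)^2+f(q,p)^2\in I(G)$.
\end{proof}

\section{Conclusion}

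Define the \emph{Naji exponent} of $G$ to be the least $m$ such that $C_A^m\in I(G)$ for some orientation $A$. It is 1 exactly for circle graphs, at most 2 for fundamental graphs of graphic and cographic matroids, and finite exactly for PU-orientable graphs.

Squaring is additive over $GF(2)$, so the coefficients of $C_A^{2^r}$ are affine functions of the $\beta(v,w)$. For fixed $r$, one can therefore decide whether the exponent is at most $2^r$ by solving a linear system of polynomial size.

\begin{problem}
Is the Naji exponent bounded on PU-orientable graphs? Is it always at most 2?
\end{problem}

By Theorem \ref{main}, any bound would yield a polynomial-time recognition algorithm for PU-orientable graphs, consisting of Gaussian elimination alone.

The examples of Section 5 show that an analogue of Seymour's theorem needs building blocks other than circle graphs and bipartite graphs.

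\begin{problem}
Describe the highly connected PU-orientable graphs. Is each of them either a circle graph or a bounded-rank perturbation of a bipartite graph?
\end{problem}

\end{document}
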